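# Short Proofs for Treemaps with Bounded Aspect Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

A treemap draws a weighted tree as nested regions whose areas equal the weights of the nodes. De Berg, Speckmann, and van der Weele proved two theorems on how fat these regions can be made. A tree of depth $d$ has a treemap with convex regions of aspect ratio $O(d)$. Every tree has a treemap with orthoconvex regions of constant aspect ratio, in which the leaves are rectangles, L-shapes, or S-shapes. We give short, self-contained proofs of both theorems, each by a recursion with two cases. The simpler orthoconvex construction also lowers the bound on the aspect ratio from 64 to 18.

## 1. Introduction

Treemaps, introduced by Shneiderman [7], display a hierarchy by repeatedly subdividing a square. Thin regions are hard to read, so one wants regions of small aspect ratio. Heuristics such as squarified treemaps [3] pursue this goal with rectangles. But rectangles admit no worst-case guarantee, even for two leaves, since one leaf may be arbitrarily light.

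Onak and Sidiropoulos [6] obtained bounds independent of the weights by using convex polygons. For a tree with $n$ nodes and depth $d$, de Berg, Onak, and Sidiropoulos [1] achieved aspect ratio $O(d+\log n)$, and showed that convex regions can require $\Omega(d)$. De Berg, Speckmann, and van der Weele [2] closed this gap with an $O(d)$ bound. They also showed that orthoconvex regions allow constant aspect ratio for all trees.

The proofs in [2], which are the simplest we know of, involve a good deal of bookkeeping. The convex construction builds a labeled binary tree and counts the oblique edges of each polygon. It then reduces its fatness estimate to a lemma of [1], which has its own case analysis. The orthoconvex construction uses four weight classes and four cases, two of which split further. It removes, contracts, and rejoins subtrees while moving marks between nodes and between corners.

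**Results and organization.** We reprove both theorems, using no result of [1] or [2].

In Section 3 we construct convex treemaps of aspect ratio at most $\max(18,\,8(d+1)/\pi)$. Each level of the tree gets its own pair of perpendicular cutting directions, fixed in advance. This makes the binary tree and the edge count unnecessary. Fatness follows by looking at a largest inscribed disk.

In Section 4 we construct orthoconvex treemaps of aspect ratio at most 18, in which rectangular leaves have aspect ratio at most 6. The bounds in [2] are 64 for internal nodes, 32 for L- and S-shaped leaves, and 8 for rectangular leaves. We recurse on lists of subtrees. When one subtree dominates the list, we walk down its heavier children and hand each lighter child to the lighter side of the list. All staircases are then anchored at the bottom left, and no marks are needed.

Several ingredients come from earlier work. Keeping edge directions apart is the idea of [1]. From [2] we take the use of axis-parallel cuts for balanced splits and oblique cuts for unbalanced ones, the staircase invariant, the descent along heavier children, and the placement of a heavy leaf between two corner rectangles. That paper also mentions, without details, a single-level construction with four directions; our Lemma 4 uses four directions as well. Assigning an item to the lighter side is Graham's greedy rule [4]. Lemma 1 is standard in rectangle dissection (see, e.g., [5]), and the dichotomy for inscribed disks in Lemma 3 is classical (see, e.g., [8]).

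## 2. Preliminaries

We use the definitions of [2]. A rooted tree $\mathcal T$ is *properly weighted* if all weights are positive, the root has weight 1, and the weight of every internal node is the total weight of its children. A *treemap* gives each node $\nu$ a region $R(\nu)$ of area $\mathrm{weight}(\nu)$. The root gets the unit square, and the region of each internal node is partitioned by those of its children. Regions are closed and may share boundary points; set differences are understood up to closure.

In Section 3 the aspect ratio of a region $R$ is $\mathrm{asp}(R)=\mathrm{diam}(R)^2/\mathrm{area}(R)$. In Section 4 it is $\mathrm{asp}(R)=\mathrm{area}(\sigma(R))/\mathrm{area}(R)$, where $\sigma(R)$ is a smallest axis-parallel square containing $R$. For a rectangle, the latter is the ratio of the long side to the short side.

A simple rectilinear polygon is *orthoconvex* if it meets every axis-parallel line in a segment or not at all. An *L-shape* is a rectangle with a rectangular notch at one corner. An *S-shape* has such notches at two opposite corners.

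We need one lemma on splitting weights and one on splitting polygons.

**Lemma 1.** *Let $w_1\ge\dots\ge w_k>0$ have sum $W$. Then $w_1>2W/3$, or some prefix $w_1,\dots,w_i$ has its sum in $[W/3,2W/3]$.*

PROOF. Take the shortest prefix with sum at least $W/3$. If it consists of $w_1$ alone, one of the two alternatives holds. Otherwise $w_i\le w_1<W/3$, so its sum is less than $2W/3$. □

**Lemma 2.** *Let $P$ be a convex polygon with $\mathrm{width}(P)\ge\mathrm{height}(P)$. If a vertical line cuts off a piece $Q$ with $\mathrm{area}(Q)\ge\mathrm{area}(P)/3$, then $\mathrm{width}(Q)\ge\mathrm{diam}(P)/9$.*

PROOF. Let $h$ be the length of a longest vertical chord of $P$. This chord spans two triangles with a leftmost and a rightmost point of $P$, so $\mathrm{area}(P)\ge h\cdot\mathrm{width}(P)/2$. Also, $\mathrm{area}(Q)\le h\cdot\mathrm{width}(Q)$. Hence
$$\mathrm{width}(Q)\ \ge\ \frac{\mathrm{width}(P)}{6}\ \ge\ \frac{\mathrm{diam}(P)}{6\sqrt2}\ \ge\ \frac{\mathrm{diam}(P)}{9}.\qquad\square$$

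## 3. Convex Treemaps

Let $\mathcal T$ have depth $d\ge1$ and put $\phi=\pi/(2(d+1))$. For $0\le j\le d$, the *frame* $F_j$ consists of the two directions at angles $j\phi$ and $j\phi+\pi/2$ to the $x$-axis. These $2(d+1)$ directions are distinct, and any two of them make an angle of at least $\phi$.

Call a convex polygon $P$ *spaced* if the lines through any two parallel edges are at distance at least $\mathrm{diam}(P)/9$. We draw $\mathcal T$ level by level, so that each node $\nu$ at depth $j$ satisfies two invariants:

**(Inv-1)** every edge of $R(\nu)$ has its direction in $F_0\cup\dots\cup F_j$;

**(Inv-2)** $R(\nu)$ is a spaced convex polygon.

The unit square satisfies both for $j=0$. We first show that they imply fatness.

**Lemma 3.** *Let $P$ be a spaced convex polygon in which any two non-parallel edges make an angle of at least $\phi$. Then $\mathrm{asp}(P)\le\max(18,4/\phi)$.*

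PROOF. Let $D$ be a largest disk in $P$, with radius $r$. The triangles spanned by its center and the edges of $P$ have height at least $r$, and the perimeter of $P$ is at least $2\,\mathrm{diam}(P)$. Thus $\mathrm{area}(P)\ge r\cdot\mathrm{diam}(P)$, that is, $\mathrm{asp}(P)\le\mathrm{diam}(P)/r$.

The outer normals of the edges touching $D$ do not lie in an open half-plane bounded by a line through the origin. Otherwise we could move $D$ away from all these edges and enlarge it. So the origin is a convex combination of two or three of these normals.

If two suffice, they belong to parallel edges at distance $2r$. Since $P$ is spaced, $\mathrm{diam}(P)\le18r$.

If three are needed, the lines through their edges bound a triangle that contains $P$, has incircle $D$, and has all angles at least $\phi$. A side between angles $\alpha$ and $\beta$ has length $r(\cot(\alpha/2)+\cot(\beta/2))\le4r/\phi$. Hence $\mathrm{diam}(P)\le4r/\phi$. □

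**Drawing one level.** To *cut $P$ in a frame* $F$, we take the directions of $F$ as coordinate axes, named so that $\mathrm{width}(P)\ge\mathrm{height}(P)$, and cut along a vertical line. Suppose $P$ is spaced and $Q$ is one of the two pieces. Then:

> $(*)$ $Q$ is spaced if it has at least a third of the area of $P$, or if none of its other edges is parallel to the cut.

Indeed, $\mathrm{diam}(Q)\le\mathrm{diam}(P)$, so parallel edges inherited from $P$ remain far enough apart. An edge parallel to the cut is at distance $\mathrm{width}(Q)$ from it, and Lemma 2 bounds this distance.

**Lemma 4.** *Let $1\le j\le d$, and let $P$ be a spaced convex polygon with at most one edge in each direction of $F_j$. Let $w_1\ge\dots\ge w_k>0$ have sum $\mathrm{area}(P)$. Then $P$ can be partitioned into spaced convex polygons of areas $w_1,\dots,w_k$, by cuts with directions in $F_0\cup F_j$.*

PROOF. We use induction on $k$. For $k=1$ no cut is needed. For $k\ge2$, Lemma 1 leaves two cases.

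**Case 1: some prefix has between one third and two thirds of the total weight.** Cut $P$ in the frame $F_0$ into a piece for this prefix and a piece for the other weights. Both pieces are spaced by $(*)$, and neither gains an edge with direction in $F_j$. Apply induction to both.

**Case 2: $w_1>\frac23\,\mathrm{area}(P)$.** Cut $P$ in the frame $F_j$. In the coordinates of this cut, $P$ has at most one vertical edge, so its left end or its right end is a single vertex. At such an end, cut off a piece $Q$ of area $w_2+\dots+w_k$. The cut is the only vertical edge of $Q$, so both pieces are spaced by $(*)$. The larger piece has area $w_1$ and is finished. The piece $Q$ still has at most one edge in each direction of $F_j$, so induction applies to it. □

Now let $\nu$ be an internal node at depth $j-1$ that satisfies the invariants. By (Inv-1), $R(\nu)$ has no edge with direction in $F_j$. Lemma 4 therefore partitions $R(\nu)$ among the children of $\nu$, and their regions satisfy both invariants. With Lemma 3 we obtain the first theorem.

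**Theorem 5.** *A properly weighted tree of depth $d\ge1$ has a convex treemap of aspect ratio at most $\max(18,\,8(d+1)/\pi)=O(d)$.*

As in [2], one can also bound each region in terms of its own depth. Instead of spacing the frames evenly, let $F_j$ bisect a largest angular gap left by $F_0,\dots,F_{j-1}$. The directions of $F_0,\dots,F_j$ are then at least $\pi/(4j)$ apart. The same proof gives aspect ratio at most $\max(18,16j/\pi)$ at depth $j$.

## 4. Orthoconvex Treemaps

We may assume that every internal node has exactly two children. A node with one child shares the region of that child, and a node with more than two children can be expanded into a binary tree.

Let $R$ be an axis-parallel rectangle. A *strip* of $R$ is a subrectangle of full height and positive width. A *staircase* in $R$ is a finite, possibly empty, union of subrectangles that contain the bottom-left corner of $R$. Equivalently, it is a rectilinear region that, with each of its points, contains everything in $R$ below and to the left of that point.

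**Lemma 6.** *Let $S\subseteq S'$ be staircases in $R$. If $S'\setminus S$ contains a strip of $R$, then it is an orthoconvex polygon.*

PROOF. The region $S'\setminus S$ is given by $f(y)\le x\le g(y)$, where $f$ and $g$ are non-increasing step functions. The strip separates the graphs of $f$ and $g$. Together with parts of the top and bottom sides of $R$, these two chains therefore bound a simple polygon. Its horizontal sections are segments by definition, and its vertical sections are segments because $f$ and $g$ are monotone. □

**The recursive step.** The input is a list $L=(\nu_1,\dots,\nu_k)$ of nodes with disjoint subtrees, and a rectangle $R$ with $\mathrm{asp}(R)\le6$ whose area is the total weight of $L$. We draw these subtrees in $R$ so that:

(i) each leaf is a rectangle of aspect ratio at most 6, or an L- or S-shape of aspect ratio at most 18;

(ii) each internal node is an orthoconvex polygon of aspect ratio at most 18;

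(iii) each prefix of $L$ occupies a staircase in $R$.

The first call has $L=(\mathrm{root}(\mathcal T))$ and the unit square. We prove (i)–(iii) by induction on the number of leaves below $L$. An empty list needs no drawing.

Exchanging the two coordinates preserves staircases, so assume $\mathrm{width}(R)\ge\mathrm{height}(R)$. Write $\mathrm{rel}(X)$ for the weight of a node or list $X$ divided by $\mathrm{area}(R)$. We recurse only in scaled copies of $R$ and in strips that take a fraction $t\ge1/6$ of its area. Both have aspect ratio at most 6, since such a strip has width-to-height ratio $t\cdot\mathrm{asp}(R)\in[1/6,6]$.

**Case (a): some prefix $A$ of $L$ has $1/6\le\mathrm{rel}(A)\le5/6$.** Split $R$ into a left strip for $A$ and a right strip for the rest of $L$, and recurse in both. Properties (i) and (ii) hold by induction. A prefix of $L$ occupies either a staircase in the left strip, or the whole left strip and a staircase in the right strip. Either region is a staircase in $R$, which gives (iii).

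**Case (b): there is no such prefix.** Then the prefix weights jump from below $1/6$ to above $5/6$ at some node $\nu$. So $L=(A,\nu,B)$, where the lists $A$ and $B$ may be empty and both have relative weight less than $1/6$. We refine this list as follows.

> While $\nu$ is an internal node with $\mathrm{rel}(\nu)>1/3$, *open* it. That is, give its lighter child to the lighter of $A$ and $B$, at the end of $A$ or at the front of $B$, and let its heavier child be the new $\nu$. Break ties arbitrarily.

Throughout this loop,
$$\mathrm{rel}(A)\le\tfrac12,\qquad \mathrm{rel}(B)\le\tfrac12,\qquad \mathrm{rel}(\nu)>\tfrac16. \tag{1}$$
These bounds hold at the start. In each step, the lighter side plus the lighter child weighs no more than the other side plus the heavier child, so it has at most half of the total weight. The new $\nu$ has at least half the weight of a node of relative weight more than $1/3$. This proves (1).

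When the loop ends, give $A$ a rectangle $R_A$ of the correct area in the bottom-left corner of $R$. It is a strip if $\mathrm{rel}(A)\ge1/6$, and a scaled copy of $R$ otherwise (empty if $A$ is empty). By the same rule, give $B$ a rectangle $R_B$ in the top-right corner. Let $M=R\setminus(R_A\cup R_B)$; see Fig. 1.

```
+---+-----+---+    +---+------+--+    +----------+--+
|   |     |   |    |   |      |B |    |          |B |
| A |  M  | B |    | A |  M   +--+    +--+  M    +--+
|   |     |   |    |   |         |    |A |          |
+---+-----+---+    +---+---------+    +--+----------+
```

*Figure 1: Case (b). The middle region is a strip, an L-shape, or an S-shape.*

By (1) and $\sqrt{1/6}<1/2$, each of $R_A$ and $R_B$ takes at most half the width of $R$. They cannot both take exactly half, since $\mathrm{rel}(A)+\mathrm{rel}(B)<1$. So they are disjoint, and $M$ has area $\mathrm{weight}(\nu)$ and contains a strip between them. We recurse on $A$ in $R_A$ and on $B$ in $R_B$, and we set $R(\nu)=M$.

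- If $\mathrm{rel}(\nu)\le1/3$, then (1) gives $\mathrm{rel}(A),\mathrm{rel}(B)\ge1/6$. Hence $M$ is a strip, with more than a sixth of the area, and we recurse on the list $(\nu)$ in $M$.
- If $\mathrm{rel}(\nu)>1/3$, then $\nu$ is a leaf, because the loop has ended. Its region $M$ is a strip, which has aspect ratio at most 6, or an L- or S-shape, which has aspect ratio at most $\mathrm{asp}(R)/\mathrm{rel}(\nu)<18$.

Every recursive call has fewer leaves, since $A$ and $B$ omit the leaves below $\nu$, and we recurse on $(\nu)$ only when $A$ is non-empty. So (i) holds, and (ii) holds for all nodes that were not opened.

Next, every prefix of the final list $(A,\nu,B)$ occupies a staircase in $R$. A prefix of $A$ occupies a staircase in $R_A$, which has the same bottom-left corner as $R$. A longer prefix occupies $R\setminus R_B$ together with a staircase in $R_B$, and this union is closed under moving left and down in $R$. Opening a node only replaces it by its two children, so each prefix of $L$ has the same leaves as some prefix of the final list. This proves (iii).

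Finally, let $\mu$ be an opened node. It has been replaced by a consecutive block of the final list, and this block includes $\nu$. So $R(\mu)$ is the difference of two nested staircases and contains $M$. By Lemma 6 it is an orthoconvex polygon. Since $\mathrm{rel}(\mu)>1/3$, its aspect ratio is at most $\mathrm{asp}(R)/\mathrm{rel}(\mu)<18$. This proves (ii) and completes the induction.

**Theorem 7.** *A properly weighted tree has a treemap of aspect ratio at most 18 in which every region is an orthoconvex polygon and every leaf is a rectangle, an L-shape, or an S-shape. The rectangular leaves have aspect ratio at most 6.*

## 5. Conclusions and Open Problems

Both main theorems of [2] follow from short recursions. For convex treemaps it suffices to reserve two directions per level and to keep parallel edges apart. For orthoconvex treemaps it suffices to balance the lighter children between two opposite corners.

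We do not know the best constant in Theorem 7. The specialized construction of [2] for trees of depth 1, which we have not revisited, achieves about 3.15. We also do not know whether constant aspect ratio is always possible without S-shaped leaves.

## References

[1] M. de Berg, K. Onak, and A. Sidiropoulos. Fat polygonal partitions with applications to visualization and embeddings. *Journal of Computational Geometry* 4, 2013. arXiv:1009.1866.

[2] M. de Berg, B. Speckmann, and V. van der Weele. Treemaps with bounded aspect ratio. *Computational Geometry* 47, 2014. arXiv:1012.1749. Our comparisons refer to the arXiv version, where the two main results are Theorems 7 and 9.

[3] M. Bruls, K. Huizing, and J. J. van Wijk. Squarified treemaps. In *Proc. VisSym*, pages 33–42, 2000.

[4] R. L. Graham. Bounds on multiprocessing timing anomalies. *SIAM Journal on Applied Mathematics* 17, 1969.

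[5] H. Nagamochi and Y. Abe. An approximation algorithm for dissecting a rectangle into rectangles with specified areas. *Discrete Applied Mathematics* 155, 2007.

[6] K. Onak and A. Sidiropoulos. Circular partitions with applications to visualization and embeddings. In *Proc. 24th Symposium on Computational Geometry*, 2008.

[7] B. Shneiderman. Tree visualization with tree-maps: 2-d space-filling approach. *ACM Transactions on Graphics* 11, 1992.

[8] I. M. Yaglom and V. G. Boltyanskii. *Convex Figures*. Holt, Rinehart and Winston, 1961.
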